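# Self-consistent Majorana solitons in a one-dimensional atomic topological superfluid: existence, fermion parity and density profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study solitons in the topological phase of a one-dimensional spin-orbit coupled Fermi gas, using the full Bogoliubov-de Gennes equations with neither a linearized dispersion nor an energy cutoff. For sufficiently weak attraction we prove that these equations have exact stationary and traveling solitons, labeled by the velocity and by the mean fermion parity $\mathcal P$ of the core. The phase jump is $\pi(1+\mathcal P)$, up to an error exponentially small in the inverse coupling. The stationary soliton with $\mathcal P=0$ binds exactly two Majorana fermions. It continues to every speed below half the Landau velocity, and it forms self-consistent trains. At any coupling, a real soliton hosting two Majorana fermions of equal chirality must have $\mathcal P=0$. We also derive the density profile, which is not flat. At weak coupling the soliton is a density bump whenever the Raman coupling is at most four recoil energies, and it can be a dip at stronger Raman coupling.

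## I. Introduction

A soliton in a Fermi superfluid is a self-consistent object. The order parameter binds quasiparticles, and these help to produce the order parameter. In a topological superfluid the bound quasiparticles can be Majorana fermions.

Liu [1] and Xu *et al.* [2] found numerically that a dark soliton in a one-dimensional spin-orbit coupled Fermi gas binds two Majorana fermions. Liu also studied soliton trains and proposed the flat density profile as a signature. Zou *et al.* [3] computed traveling Majorana solitons, and reported a velocity-independent phase jump $\pi$ and a vanishing physical mass. Muñoz Mateo and Yu [4] traced these solitons to the outer Fermi surface, and Wang *et al.* [5] simulated their collisions. In all of these works the self-consistent solutions are numerical.

Exact solutions are known in the Andreev approximation, which replaces the Bogoliubov-de Gennes (BdG) operator by a Dirac operator. The twisted kink of Shei [6] is then self-consistent when its twist matches the filling of its bound state [7,8]. Takahashi [9] applied this rule to spinless $p$-wave pairing, where a $\pi$ kink needs half filling. These solutions rely on integrability, and they omit band curvature, backscattering and the second spin band. On the rigorous side, kinks have been studied in a lattice model of polyacetylene [10,11], whose order parameter is real and has no phase mode. We know of no existence proof for the solitons of Refs. [1–5].

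In this work we give such a proof at weak coupling. The main step is an identity that writes the second variation of the energy at the twisted kink as a sum of squares. It allows us to continue the kink to an exact solution of the full equations, and it yields solitons whose phase jump differs from $\pi$ even at rest. We then obtain two results beyond the Andreev approximation. The half-filling rule is exact at every coupling, and the density has a nonzero profile with an explicit coefficient.

Section II sets out the model and its weak-coupling limit. Section III treats a single soliton, Sec. IV treats soliton trains, and Sec. V concludes. The operator estimates are in two appendices.

## II. Model Hamiltonian and mean-field theory

### A. Bogoliubov-de Gennes equations

We use the mean-field model of Ref. [1] on the infinite line, without a trap. We set $\hbar$ and twice the atomic mass equal to one. In the basis $(\psi_\uparrow,\psi_\downarrow,-\psi_\downarrow^\dagger,\psi_\uparrow^\dagger)$,

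$$H=H_0(p)+\Delta_1\tau_1+\Delta_2\tau_2,\qquad H_0(k)=(k^2-\mu+\lambda k\sigma_y)\tau_3-h\sigma_z. \tag{1}$$

Here $p=-i\partial_x$, $\lambda>0$ is the spin-orbit strength, and $h>0$ is the Zeeman field. We identify complex functions with real pairs, as in $\Delta=\Delta_1-i\Delta_2$. The generalized density matrix obeys

$$i\partial_t\Gamma=[H,\Gamma],\qquad \Delta_j(x)=-\frac g4\,\mathrm{tr}\,\tau_j\Gamma(x,x), \tag{2}$$

where $g=-g_{1D}>0$. For a profile $\Delta(x-vt)$, any function of $H-vp$ solves the first equation.

Besides gauge and translation invariance we use four symmetries, with $\mathcal K$ denoting complex conjugation.

- The particle-hole conjugation $\sigma_y\tau_2\mathcal K$ reverses the sign of $H-vp$.
- $\mathcal K$ maps $(\Delta,v)$ to $(\Delta^*,-v)$.
- $\sigma_z\tau_3\mathcal K$, combined with $x\to-x$, maps $\Delta(x)$ to $-\Delta^*(-x)$ at fixed $v$. We call invariant profiles *symmetric*.
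- For real $\Delta$, the chirality $\sigma_y\tau_2$ anticommutes with $H$.

### B. The superfluid without solitons

At weak coupling the topological phase is the region $h>|\mu|$. Only the lower band $k^2-\mu-\sqrt{h^2+\lambda^2k^2}$ crosses zero, and it does so at $\pm k_F$ with speed $v_F$. Explicitly,

$$R=\sqrt{\tfrac14\lambda^4+\lambda^2\mu+h^2},\quad b=\tfrac12\lambda^2+R,\quad k_F^2=b+\mu,\quad v_F=\frac{2k_FR}{b},\quad s=\frac{\lambda k_F}{b}. \tag{3}$$

For $r=\pm$, let $e_r$ be the lower-band spinor at $rk_F$. Let $U_r$ be the $4\times2$ matrix with columns $(e_r,0)$ and $(0,-r\sigma_ye_r)$, which span the kernel of $H_0(rk_F)$. The map $O\mapsto U_r^\dagger OU_r$ sends

$$\tau_{1,2}\mapsto s\tau_{1,2},\qquad \tau_3\mapsto\tau_3,\qquad H_0'(rk_F)\mapsto rv_F\tau_3,\qquad \sigma_y\tau_2\mapsto-r\tau_2. \tag{4}$$

Let $\Delta_0$ be the uniform order parameter. Our small parameter is $\varepsilon=s\Delta_0$, and the uniform gap equation determines $g$ as a continuous function of it. Appendix A gives

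$$\ln\frac1\varepsilon=\frac{2\pi v_F}{gs^2}+O(1), \tag{5}$$

so every small $g$ is covered. To leading order, $\varepsilon$ is the bulk gap, $\xi=v_F/\varepsilon$ is the coherence length, and $v_L=\varepsilon/k_F$ is the Landau pair-breaking velocity.

### C. Solitonic order parameter

Put $y=(x-vt)/\xi$, $P=-i\partial_y$, $u=v/v_L$ and $\Delta=\Delta_0\phi(y)$. Write

$$\mathcal H=\frac{H-vp}{\varepsilon}=\mathcal H_0(P)+V_\phi,\qquad V_\phi=\frac{\phi_1\tau_1+\phi_2\tau_2}{s}.$$

By Eq. (4), the Andreev approximation to $\mathcal H$ is $\mathcal D=\mathcal D_+\oplus\mathcal D_-$, where $\mathcal D_r=r\tau_3P+sV_\phi-ru$.

For $0<\nu<1$, the twisted kink [6] is

$$\phi_*=m(y)+ic,\qquad m=\kappa\tanh\kappa y,\qquad \kappa=\sin\pi\nu,\qquad c=\cos\pi\nu. \tag{6}$$

For this profile $\mathcal D$ has two bound levels $\pm(c-u)$ and a continuum $|E|\ge1-|u|$. We assume

$$|c-u|+|u|<1,\qquad\text{and}\qquad u\ne c\ \text{ if }\ \nu\ne\tfrac12. \tag{7}$$

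We fill the negative continuum and give the two levels the occupations $\nu$ and $1-\nu$. They describe one fermion, whose mean parity is $\mathcal P=1-2\nu$.

To impose this filling on $\mathcal H$, fix $E_*$ between $|c-u|$ and $1-|u|$. Set $\Gamma=\sum_l\alpha_l\mathbf 1(\mathcal H<E_l)$, with $E_\pm=\pm E_*$ and $E_0=0$. Here $\alpha_+=\alpha_-$ is the occupation of the upper level, and $\alpha_0=1-2\alpha_+$. For $\nu=\frac12$ the term $l=0$ is absent. Then

$$\Gamma=\tfrac12-\tfrac12\langle G\rangle,\qquad G=(\mathcal H-z)^{-1},\qquad \langle f\rangle=\sum_l\alpha_l\int\frac{d\omega}{\pi}\,f(E_l+i\omega),$$

and the gap equation becomes

$$\Lambda\phi=F(\phi),\qquad F_j(\phi)(y)=\frac1{2s}\langle\mathrm{tr}\,\tau_jG(y,y)\rangle,\qquad \Lambda=\frac{4v_F}{gs^2}. \tag{8}$$

No approximation has been made in Eq. (8).

### D. Weak-coupling limit

Let $L_\varepsilon(\phi)=\Lambda-dF(\phi)$ be the linearization of Eq. (8). Its Dirac counterpart $L_0$ is defined by

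$$(w,L_0w)=\Big\langle\frac{\|w\|^2}{\rho}+\mathrm{Tr}\,(W\mathcal G_+W\mathcal G_+)\Big\rangle, \tag{9}$$

where $W=sV_w$, $\mathcal G_r=(\mathcal D_r-z)^{-1}$, and $\rho=\sqrt{1-(z+u)^2}$ with $\mathrm{Re}\,\rho>0$. For $\varepsilon\ge0$ define

$$a_\varepsilon(q)=1+\frac1\pi\ln\frac{4+q^2}{4+(\varepsilon q/v_F)^2}.$$

With $\Pi=\mathbf 1(|P|<k_F\xi/2)$, let $\mathcal I(\psi_+,\psi_-)=\sum_re^{irk_F\xi y}U_r\Pi\psi_r$. Constants denoted by $C$ are independent of $\varepsilon$.

**Lemma.** *Let $\phi$ be constant with $|\phi|=1$, or let $\phi$ be sufficiently close to $\phi_*$ in the supremum norm with $\|\phi'\|\le C$. There is $\eta_0>0$ such that the following hold uniformly in $\phi$ for small $\varepsilon$.*

*(a) $\|G-\mathcal I(\mathcal D-z)^{-1}\mathcal I^\dagger\|\le C\varepsilon^{1/2}$ when $\mathrm{Re}\,z$ is bounded and $z$ stays away from the spectrum of $\mathcal D$.*

*(b) $L_\varepsilon=a_\varepsilon(P)+B_\varepsilon(\phi)$. The operator $B_\varepsilon$ and its first two derivatives in $\phi\in L^\infty$ are uniformly bounded on $L^2(e^{2\eta y}dy)$ for $|\eta|\le\eta_0$. This includes $\varepsilon=0$.*

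*(c) $a_\varepsilon^{-1}L_\varepsilon\to a_0^{-1}L_0$ in operator norm on these spaces for $|\eta|<\eta_0$. With $Q=\mathbf 1(|P|<k_F\xi)$, one has $\|Q(L_\varepsilon-L_0)w\|\le C\varepsilon^{1/8}\|w\|_{H^1}$.*

The proof is in Appendix A.

## III. Single soliton

### A. Order parameters

Let $L^2_\eta$ and $H^1_\eta$ consist of the functions $w$ for which $w\cosh\eta y$ lies in $L^2$ and $H^1$, respectively. By Hardy's inequality, $\|w'\|_{L^2_\eta}$ is an equivalent norm on $H^1_\eta$.

**Theorem 1.** *Fix $\lambda>0$, $h>|\mu|$, and $(\nu,u)$ satisfying Eq. (7). For some $\eta>0$ and all sufficiently small $\varepsilon$, Eq. (2) has an exact symmetric solution*

$$\Delta=\Delta_0\big[e^{i\vartheta\tanh\kappa y}\phi_*(y)+w(y)\big],\qquad |\vartheta|+\|w\|_{H^1_\eta}\le C\varepsilon^{1/16}. \tag{10}$$

*It is the only symmetric solution of Eq. (8) with $(\vartheta,w)\in\mathbb R\oplus H^1_\eta$ in a ball of fixed small radius. Its phase jump is*

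$$\arg\Delta(+\infty)-\arg\Delta(-\infty)=\pi(1+\mathcal P)+O(\varepsilon^{1/16})\pmod{2\pi}. \tag{11}$$

For $\mathcal P=0$, condition (7) reads $|v|<v_L/2$. At $v_L/2$ the bound level of $\mathcal D$ meets the continuum of the opposite Fermi point. This identifies the weak-coupling value of the threshold called $v_h$ in Ref. [3].

*Proof. Step 1: a sum of squares.* We evaluate Eq. (9) at $\phi_*$ for smooth, compactly supported $w$. Absorb $u$ into $z$ and put $\zeta=z-c$. In the eigenbasis of $\tau_2$,

$$\mathcal D_++u=\begin{pmatrix}-c&\partial+m\\-\partial+m&c\end{pmatrix},\qquad W=\begin{pmatrix}w_2&w_1\\w_1&-w_2\end{pmatrix}.$$

Since $m'+m^2=\kappa^2$, the solutions decaying at $\pm\infty$ are $\psi^\pm=e^{\mp2\rho y/2}(\zeta,\,m\pm\rho)^T$. Hence

$$\mathcal G_+(y,y')=\frac{\psi^+(y)\psi^-(y')^T}{2\rho\zeta}\qquad(y>y'), \tag{12}$$

and the trace in Eq. (9) equals $(2\rho^2\zeta^2)^{-1}\iint_{y>y'}S^+(y)S^-(y')$, where $S^\pm=\psi^{\pm T}W\psi^\pm$.

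Define

$$X_1=w_1'+2mw_1-2cw_2,\qquad X_2=w_2''+2mw_2',\qquad X=\zeta X_1-\tfrac12X_2.$$

The identity $\zeta^2-(m\pm\rho)^2=m'\mp2\rho(m\pm\rho)-2c\zeta$ gives

$$S^\pm=e^{\mp2\rho y}X+\partial_y\big[e^{\mp2\rho y}(A\pm\rho w_2)\big],\qquad A=mw_2-\zeta w_1+\tfrac12w_2'.$$

The total derivatives contribute $-2\rho\int(w_2X-Aw_2'+A^2-\rho^2w_2^2)$ to the double integral. Using $\rho^2=\kappa^2-\zeta^2-2c\zeta$, we find that the quantity averaged in Eq. (9) is

$$\frac1\rho\left[\frac1{\zeta^2}\int X\,(P^2+4\rho^2)^{-1}X-\frac1\zeta\int w_2w_1'-\frac1{4\zeta^2}\int\big(w_2'^2-2m'w_2^2\big)\right]. \tag{13}$$

We pass to Fourier space and expand the bracket in partial fractions of $z$. There are simple poles at $z=\pm Z$, where $Z=\sqrt{1+q^2/4}$, and there are terms in $1/\zeta$ and $1/\zeta^2$.

The double pole of the trace comes only from the bound state, whose density is $m'/2\kappa$. Its coefficient is therefore $(\int m'w_2/2\kappa)^2$. Since $\rho=\kappa$ at $z=c$, the coefficient of $1/\zeta^2$ in the bracket is $(\int m'w_2)^2/4\kappa$.

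The integration lines to the right of $c$ have total weight $\nu$. Moving them across the pole gives

$$\Big\langle\frac1{\rho\zeta}\Big\rangle=\frac{2(\pi\nu-\arccos c)}{\pi\sqrt{1-c^2}}=0,\qquad \Big\langle\frac1{\rho\zeta^2}\Big\rangle=\frac2{\pi\kappa^2}.$$

The first relation is Shei's filling rule. The second follows by differentiating in $c$ at fixed $\nu$. For the poles at $\pm Z$ we move all lines to the imaginary axis. The result is

$$(w,L_0w)=\frac{\big(\int m'w_2\big)^2}{2\pi\kappa^3}+\frac12\sum_\pm\int\frac{dq}{2\pi}\,M(q)\left|\hat X_1-\frac{\hat X_2}{2(\pm Z-c)}\right|^2, \tag{14}$$

$$M(q)=\int\frac{d\omega}{\pi\sqrt{1+\omega^2}\,(q^2+4+4\omega^2)}=\frac{2\,\mathrm{arsinh}(q/2)}{\pi q\sqrt{q^2+4}}>0.$$

*Step 2: invertibility.* Consider the map

$$\mathcal L(\vartheta,w)=a_0^{-1}L_0(\phi_*)f,\qquad f=i\vartheta\phi_*\tanh\kappa y+w,$$

from $\mathbb R\oplus H^1_\eta$ to $H^1_\eta$, restricted to symmetric functions.

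The form (14) is bounded by $C(\|X_1\|^2+\|w_2'\|^2+|\int m'w_2|^2)$. Smooth cutoffs of $f$ converge to $f$ in this seminorm, and also in $L^2(e^{-2\eta|y|}dy)$. Hence $L_0f=0$ forces every square in Eq. (14) to vanish for $f$.

The condition $X_2=0$ gives $f_2=C_1m+C_2$, and $\int m'f_2=0$ gives $C_2=0$. Then $X_1=0$ gives $f_1=C_1c+C_3m'$. These are the gauge and translation modes. A symmetric $f$ has $f_1$ odd and $f_2$ even, so $f=0$. Thus $\mathcal L$ is injective.

Next we compute the index. By Eq. (12), the trace in Eq. (9) defines a finite sum of operators $p_1(m)(2\rho\pm\partial)^{-1}p_2(m)$, with polynomials $p_1,p_2$. The integral defining $B_0$ converges in norm on $H^1_\eta$ (Appendix A). We use two standard facts about a Fourier multiplier that is analytic in the relevant strip and vanishes at infinity. Its product with a smooth decaying function is compact. So is its commutator with a smooth function that approaches constants at $\pm\infty$.

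Modulo compact operators, $a_0^{-1}L_0$ is therefore fixed by the two asymptotic backgrounds. Choose a smooth frame that becomes the amplitude and phase directions at $\pm\infty$. In this frame, Eq. (13) with $m=1$ and $c=0$ shows that the operator is a compact perturbation of the multiplier

$$\frac{M(q)}{a_0(q)}\,\mathrm{diag}\,(q^2+4,\ q^2). \tag{15}$$

The frame can be chosen so that symmetric functions have an even amplitude component and an odd phase component.

Both entries of Eq. (15) tend to one at infinity. For small $\eta$ the first has no zeros in $|\mathrm{Im}\,q|\le\eta$, so it is invertible. The second is an invertible multiplier times $q^2/(q^2+1)$. On odd functions this factor is injective, with range $\{\int yf\,dy=0\}$. The index is thus $-1$, and the parameter $\vartheta$ raises it to zero. Hence $\mathcal L$ is invertible.

*Step 3: the full equation.* Take $2\eta<\eta_0$. Let $\phi$ be the bracket in Eq. (10), and set

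$$\mathcal E_\varepsilon(\vartheta,w)=a_\varepsilon^{-1}[\Lambda\phi-F(\phi)].$$

This function is symmetric. It vanishes at $\pm\infty$ by the uniform gap equation. By translation covariance, its $y$ derivative is $a_\varepsilon^{-1}L_\varepsilon(\phi)\phi'$.

Parts (b) and (c) of the Lemma now show that the maps $\mathcal E_\varepsilon$ are uniformly $C^2$ from a fixed ball into $H^1_\eta$, and that they converge uniformly there. Their first derivatives therefore converge in norm, so $d\mathcal E_\varepsilon(0)\to\mathcal L$.

It remains to bound the residual $\partial_y\mathcal E_\varepsilon(0)=a_\varepsilon^{-1}L_\varepsilon\phi_*'$. Equation (14) gives $L_0\phi_*'=0$, so by (c) the $Q$ part is $O(\varepsilon^{1/8})$ in $L^2$. The residual is bounded in $H^1$ by (b), so the $1-Q$ part is $O(\varepsilon)$. It is also bounded in $L^2_{2\eta}$. The Cauchy-Schwarz inequality then gives $\|\mathcal E_\varepsilon(0)\|_{H^1_\eta}\le C\varepsilon^{1/16}$.

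For small $\varepsilon$, the map $\mathrm{id}-\mathcal L^{-1}\mathcal E_\varepsilon$ is thus a contraction of a fixed small ball. Its fixed point is the solution (10), whose phase jump is $-2\pi\nu+2\vartheta$. ∎

### B. Andreev bound states and Majorana fermions

**Theorem 2.** *For the solitons of Theorem 1, $H-vp$ has exactly two states with $|E|\le\varepsilon E_*$. Their energies are $\pm(\varepsilon\cos\pi\nu-k_Fv)+O(\varepsilon^{17/16})$. If $v=\mathcal P=0$, then $\Delta$ is real and odd, and both states are Majorana modes of exactly zero energy.*

*Proof.* By Lemma (a) and Eq. (10), the spectral projections of $\mathcal H$ inside the gap are within $C\varepsilon^{1/16}$ of the images under $\mathcal I$ of those of $\mathcal D$ at $\phi_*$. The same contour integrals give the energies.

For $v=\mathcal P=0$, complex conjugation produces another solution in the same ball. By uniqueness, $\Delta$ is real. The chirality then preserves the two-dimensional subgap space.

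The zero mode of $\mathcal D_r$ has $\tau_2=-r$. By Eq. (4), the chirality on the subgap space therefore tends to the identity. Its eigenvalues are $\pm1$, so it equals the identity. Since $H$ preserves this space and reverses chirality, it vanishes there. Particle-hole conjugation squares to one, so the kernel has a self-conjugate basis. ∎

The protection of two zero modes by equal chirality is known for prescribed order parameters [12,13]. Such modes can also drive time-reversal breaking, as found in wire arrays [14]. For a soliton they impose an exact constraint, which needs no weak-coupling assumption.

**Theorem 3.** *Let $g,\lambda,h>0$ and $\mu$ be arbitrary. Let $\Delta$ be real and continuous, with limits at $\pm\infty$, and let the kernel of $H$ consist of two modes of equal chirality. Suppose the gap equation holds with negative-energy states filled and positive-energy states empty. Then the two zero modes have mean parity $\mathcal P=0$.*

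*Proof.* Put $J=i\sigma_y$. The operator $H$ is real, and its kernel has a real orthonormal basis $\Phi_a=(\psi_a,\pm J\psi_a)$, $a=1,2$. Particle-hole symmetry restricts $\Gamma$ on the kernel to

$$\tfrac12+\tfrac i2\mathcal P\big(|\Phi_1\rangle\langle\Phi_2|-|\Phi_2\rangle\langle\Phi_1|\big).$$

The rest of $\Gamma$ is real. The equation for $\Delta_2$ thus reduces to $\mathcal P\,\psi_2^TJ\psi_1\equiv0$. We must show that $\psi_1$ and $\psi_2$ cannot be parallel at every point.

The rotated spinors $\chi_a=e^{\lambda xJ/2}\psi_a$ obey

$$\chi''=\big(-\mu-\tfrac14\lambda^2-he^{\lambda xJ}\sigma_z\pm\Delta J\big)\chi. \tag{16}$$

The zeros of $\chi_1$ are isolated and simple. Suppose that $\chi_2=f\chi_1$ away from them. Then $f''\chi_1+2f'\chi_1'=0$. The solutions are independent, so $f$ is not constant on any interval. Hence $\chi_1'$ is parallel to $\chi_1$ on a dense set, and by continuity everywhere.

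It follows that $\chi_1$ is a scalar function times a fixed vector $e$. The component of Eq. (16) along $Je$ then gives $\Delta(x)=h\sin(\lambda x+\text{const})$. This has no limit at infinity, a contradiction. ∎

A real stationary Majorana soliton therefore cannot hold a definite parity. In a pure state of the whole gas, its two modes must be entangled with other modes, for example those at the trap edges.

### C. Density profile and detection

The density variation is too small to appear in the Andreev approximation. Let $n_0$ be the background density.

**Theorem 4.** *The solitons of Theorem 1 have*

$$n-n_0=\frac{D\Delta_0^2}{g}\,\kappa^2\,\mathrm{sech}^2\kappa y+O(\Delta_0^2),\qquad D=\frac{\partial}{\partial\mu}\ln\frac{v_F}{s^2}=\frac{\lambda^2k_F^2b-h^2R}{2R^2bk_F^2}. \tag{17}$$

*The error bound holds after integration against any fixed smooth function of $y$ whose derivatives grow at most polynomially. In particular, the excess number of atoms is*

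$$N_s=\frac{2\kappa v_FD\Delta_0}{sg}+O(\Delta_0). \tag{18}$$

*Proof.* For a matrix polynomial $O(k)$, let $[O]$ be its Weyl-ordered local density in the state $\Gamma$, measured from the background. Then $n-n_0=\frac12[\tau_3]$.

Put $\Sigma(k)=kH_0'(k)-vk$. For a test function $f(x)$, the commutator $i[H-vp,\frac12\{f,p\}]$ has the exact Weyl symbol $f'\Sigma-f\sum_j\Delta_j'\tau_j$. Its expectation value vanishes in a stationary state. With Eq. (2), this is the momentum balance

$$[\Sigma]=\frac2g\big(|\Delta|^2-\Delta_0^2\big). \tag{19}$$

By Eq. (4), the observable $O=\Sigma-k_Fv_F\tau_3$ is of order $\varepsilon$ on the states at the Fermi points. Appendix B uses this to prove

$$[O]=\frac2g\,(1+k_Fv_FD)\,\Delta_0^2\big(|\phi_*|^2-1\big)+O(\Delta_0^2). \tag{20}$$

Subtracting Eq. (20) from Eq. (19) gives $2k_Fv_F(n-n_0)$. Equation (17) then follows from Eq. (10) and $1-|\phi_*|^2=\kappa^2\mathrm{sech}^2\kappa y$. To evaluate $D$, use $v_F/s^2=2Rb/(\lambda^2k_F)$, $\partial_\mu R=\lambda^2/2R$, $\partial_\mu k_F^2=b/R$ and $b^2=h^2+\lambda^2k_F^2$. ∎

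Suppose that $\lambda^2\ge2h$. Then $k_F^2>R$ and $b>h$, so $D>0$ and the soliton is a density *bump*. In terms of the Rabi frequency $\Omega_R=2h$ and the recoil energy $E_R=\lambda^2/4$, this is the range $\Omega_R\le4E_R$. It contains the values $\lambda k_F=1.5E_F$ and $h=0.8E_F$ used in Ref. [1], in the units of that paper.

A dip occurs at larger fields. At $\mu=0$, for example, $D$ changes sign at $R=(3+\sqrt{17})\lambda^2/4$, which is $h\simeq1.71\lambda^2$.

The physical mass of the soliton is thus nonzero at weak coupling whenever $D\ne0$. The density contrast is exponentially small in $1/g$, in keeping with the nearly flat profiles of Refs. [1–3]. The phase jump (11) is a much larger signal, and it gives the mean parity directly.

## IV. Multiple solitons

Fix a sufficiently small $\varepsilon$ and take $E_*=\frac12$. Let $\phi_s$ be the real soliton with $v=\mathcal P=0$. By Lemma (a), its two zero modes are its only states with $|E|\le3\varepsilon/4$. Constants in this section may depend on $\varepsilon$.

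**Theorem 5.** *For every sufficiently large $\ell$, Eq. (8) has a real odd solution with $\phi(y+\ell)=-\phi(y)$. For some $\delta>0$, it differs from $\phi_s$ by $O(e^{-\delta\ell})$ on $|y|\le\ell/2$. Its spectrum in $|E|\le\varepsilon/2$ contains exactly two states per soliton, with energies $O(e^{-\delta\ell})$.*

*Proof.* We use a standard gluing argument. Let $\phi_\ell$ be odd and antiperiodic, equal to $\phi_s$ for $|y|\le\ell/4$, and interpolated to $\pm1$ for $\ell/3\le|y|\le\ell/2$. Choose a partition $\sum_j\chi_j^2=1$ with $\chi_j$ supported in $|y-j\ell|\le3\ell/4$ and with derivatives $O(1/\ell)$.

Multiplying the zero modes of soliton $j$ by $\chi_j$ gives two trial states per soliton. On their span, $\|\mathcal H\Psi\|\le Ce^{-\delta\ell}\|\Psi\|$. If $\Psi$ is orthogonal to them, applying the single-soliton gap to each $\chi_j\Psi$ gives $\|\mathcal H\Psi\|\ge[\frac34-O(1/\ell)]\|\Psi\|$. This proves the spectral claim for $\phi_\ell$ and for exponentially small changes of it.

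In particular, $G$ is bounded on the integration lines. By Eq. (A4), the kernel of $dF$ is exponentially localized, and $dF$ maps bounded sets of functions to equicontinuous ones. Hence $\Lambda\phi_\ell-F(\phi_\ell)=O(e^{-\delta\ell})$ in the supremum norm.

We claim that $L_\varepsilon(\phi_\ell)$ has a uniformly bounded inverse on real, odd, antiperiodic continuous functions. It is $\Lambda$ minus a compact operator. If the claim failed, there would be $w_\ell$ of supremum norm one with $L_\varepsilon w_\ell\to0$. Each $|w_\ell|$ has a maximum at some $y_\ell\in[0,\ell/2]$. By equicontinuity, a subsequence falls into one of two cases.

- If $y_\ell\to\infty$, recentering gives a nonzero bounded solution on the uniform background. This is impossible, because the amplitude symbol has no real zero by Eq. (15) and Lemma (c).
- If $y_\ell$ stays bounded, we obtain a nonzero bounded odd solution of $L_\varepsilon(\phi_s)w=0$. By Step 3, this symmetric operator maps real odd $H^1_\eta$ onto itself. So $w$ is orthogonal to that space and vanishes, a contradiction.

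The contraction principle now corrects $\phi_\ell$ by $O(e^{-\delta\ell})$ to an exact solution. ∎

## V. Conclusions

We have proved that stationary Majorana solitons, traveling ones and soliton trains exist as exact solutions of the full BdG equations at weak coupling. The soliton of Refs. [1,2] is the zero-parity member of a family whose phase jump varies with the mean parity. Its density profile is a bump or a dip, according to the sign of $D$ in Eq. (17).

All of these results concern mean-field theory in a homogeneous gas. Theorem 3 holds at any coupling. The others hold below a coupling threshold that depends on $\lambda,h,\mu,\nu,u$. We have not evaluated this threshold, so we do not claim that it covers the interaction strengths of Refs. [1–5]. Existence at strong coupling and dynamical stability are not settled here.

## Appendix A: Proof of the Lemma

Choose the unit of length so that $v_F=1$. Then $\mathcal H_0(q)=H_0(\varepsilon q)/\varepsilon-u\varepsilon q/k_F$. Put $G_0=(\mathcal H_0-z)^{-1}$, $\mathcal G=(\mathcal D-z)^{-1}$, $\omega=\mathrm{Im}\,z$, and

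$$d(q)=\frac{|\varepsilon^2q^2-k_F^2|}{\varepsilon},\quad Y=1+|\omega|+d,\quad \beta=\frac{(1+\varepsilon|\omega|)^{-1/2}}{1+|\omega|},\quad \gamma=\frac{(1+\varepsilon|\omega|)^{1/2}}{1+|\omega|}.$$

These satisfy

$$\int Y^{-2}dq\le C\beta,\qquad \frac{1+\varepsilon|q|}{Y}\le C\gamma,\qquad \beta\gamma=(1+|\omega|)^{-2}. \tag{A1}$$

The bands vanish only at the simple zeros $\pm k_F$. For $|\omega|\ge1$ we therefore have $\|G_0(q)\|\le C/Y$. Expanding the bands and their projectors about these zeros gives

$$G_0(q)=\sum_rU_r\big[r\tau_3(q-rk_F/\varepsilon)-ru-z\big]^{-1}U_r^\dagger+O\Big(\frac{\varepsilon}{1+\varepsilon|q|}\Big). \tag{A2}$$

**Part (a).** We have $\mathcal I^\dagger\mathcal I=\Pi$ and $\|(1-\Pi)\mathcal G\|\le C\varepsilon$. The diagonal blocks of $\mathcal I^\dagger V_\phi\mathcal I$ are $\Pi sV_\phi\Pi$. The off-diagonal blocks involve only Fourier components of $\phi$ with $|q|>k_F/\varepsilon$, so their norm is at most $C\varepsilon^{1/2}\|\phi'\|$.

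For $|\omega|$ above a fixed constant, part (a) follows from Eq. (A2) by comparing the Neumann series term by term. The identity $G(z)=G(z_0)[1-(z-z_0)G(z_0)]^{-1}$ extends it to the remaining $z$.

**Kernel bounds.** On the integration lines $\|G\|\le C$. The resolvent identity with $G_0$, taken at $z+2i$ if $|\omega|<1$, gives $\|YG\|\le C$. Following Combes and Thomas [15], we conjugate by $e^{\eta y}$. This changes $\mathcal H$ by $O(\eta(1+\varepsilon|P|))$, so by Eq. (A1) the same bound holds for $G_\eta=e^{\eta y}Ge^{-\eta y}$ at small $\eta$. Consequently

$$\|V_fG_\eta\|_{\rm HS}\le C\beta^{1/2}\|f\|, \tag{A3}$$

$$\int|G(y,y')|^2e^{2\eta|y-y'|}dy'\le C\beta, \tag{A4}$$

where HS denotes the Hilbert-Schmidt norm. Since $Y^{-1}\in L^2$, the rows and columns of $G$ are uniformly continuous in $y$ with values in $L^2$.

At fixed $\varepsilon$, $\beta$ is integrable in $\omega$, and $\mathrm{tr}\,\tau_jG_0=0$. Thus $F(\phi)$ is a bounded continuous function of $y$, depends smoothly on $\phi\in L^\infty$, and approaches its uniform values at $\pm\infty$. Its derivative is

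$$dF=\langle T_z(\phi)\rangle,\qquad (f,T_zw)=-\tfrac12\mathrm{Tr}\,(V_fGV_wG).$$

Conjugating $T_z$ by $e^{\eta y}$ replaces the first $G$ by $G_\eta$. Equations (A1) and (A3) give three bounds.

1. $\|T_z\|\le C\beta$.
2. The first two derivatives of $T_z$ in $\phi$ are $O((1+|\omega|)^{-2})$.
3. For $|\omega|\ge1$, setting any of $\phi$, $\eta$, $u$, $\mathrm{Re}\,z$ to zero changes $T_z$ by $O(\omega^{-2})$.

**Part (b).** By gauge covariance $\Lambda=\langle\Lambda_z\rangle$, where $\Lambda_z$ is the phase-phase entry of the symbol of $T_z(1)$ at $q=0$. Hence $L_\varepsilon=\langle\Lambda_z-T_z(\phi)\rangle$.

By bound 1, the ranges $|\omega|<1$ and $|\omega|>1/\varepsilon$ contribute $O(1)$. In between, we apply bound 3 and insert Eq. (A2). The error in Eq. (A2) has $L^2(dq)$ norm $O(\varepsilon^{1/2})$. Terms with two different Fermi points integrate to zero, because both poles lie in the same half plane. The other terms give

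$$T_z=\frac{4|\omega|}{P^2+4\omega^2}+O\big(\omega^{-2}+\varepsilon^{1/2}|\omega|^{-1/2}\big).$$

Integration over $1<|\omega|<1/\varepsilon$ yields $L_\varepsilon=a_\varepsilon(P)+O(1)$ and $\Lambda=\frac2\pi\ln\frac1\varepsilon+O(1)$. Together with bound 2, this proves (b) and Eq. (5).

For $\varepsilon=0$ the same argument applies with $d=|q|$, and the remainder $O(\omega^{-2})$ is integrable in norm. It is also integrable on $H^1_\eta$, because $[\partial,T_z]=dT_z[\phi']$ obeys bound 2 at $\phi_*$.

**Part (c).** Let $\delta G=G-\mathcal I\mathcal G\mathcal I^\dagger$. We have $\|\delta G\|\le C\varepsilon^{1/2}$ and $\|Y\delta G\|\le C$. Splitting momentum space at $d=N$ gives

$$\|V_f\,\delta G\|_{\rm HS}\le C\big(N^{1/2}\varepsilon^{1/2}+N^{-1/2}\big)\|f\|.$$

For $N=\varepsilon^{-1/2}$ this is $C\varepsilon^{1/4}\|f\|$. We may thus replace $G$ by $\mathcal I\mathcal G\mathcal I^\dagger$ in $T_z$.

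If $f=Qf$, then $\mathcal I^\dagger V_f\mathcal I$ is diagonal in $r$, so the trace splits into the two Dirac sectors. The cutoffs $\Pi$ are removed by the same splitting argument. Hence $QT_z$ and $\Lambda_z$ differ from their Dirac values by $O(\varepsilon^{1/4})$.

The two sectors contribute equally after averaging, because $\mathcal D_-=-\tau_3\mathcal D_+\tau_3$ and $\langle\cdot\rangle$ is invariant under $z\to-z$. In the sector $r=+$ the uniform value is $1/\rho$. This identifies the limit as Eq. (9).

For $|\omega|\ge1$, the symbol of $T_z(0)$ is a scalar at $q=0$. By Eq. (A1) its $q$ derivative is $O(\omega^{-2})$. So $\Lambda_z-T_z(\phi)$ is a multiplier of size $C(1+|q|)\omega^{-2}$ plus an operator of norm $C\omega^{-2}$. Since $\int\min(\varepsilon^{1/4},\omega^{-2})\,d\omega\le C\varepsilon^{1/8}$, the stated rate follows.

The same bounds give $\mathbf 1(|P|<N)(B_\varepsilon-B_0)\to0$ in norm for fixed $N$. For $|q|>N$ we have $a_\varepsilon(q)\ge a_\varepsilon(N)\to a_0(N)$, which is large for large $N$. Thus $a_\varepsilon^{-1}B_\varepsilon\to a_0^{-1}B_0$ on $L^2$. The symbols $a_\varepsilon^{-1}$ are uniformly bounded and analytic in a strip. Stein interpolation [16] with part (b) then gives convergence for $|\eta|<\eta_0$. ∎

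## Appendix B: Proof of Eq. (20)

We keep $v_F=1$ and the notation of Appendix A. Let $O=\Sigma-k_F\tau_3$ and $K(q)=G_0(q)O(\varepsilon q)G_0(q)$. Then

$$\|K(q)\|\le C\varepsilon/Y. \tag{B1}$$

When $\varepsilon Y$ is bounded below, this follows from $\|O\|\le C\varepsilon Y$. When $\varepsilon Y$ is small, it follows from Eq. (A2) and the bound $\|U_r^\dagger OU_r\|\le C\varepsilon Y$ near the Fermi point $r$.

For a Schwartz function $f$, let $O_f$ have the Weyl symbol $f(y)O(\varepsilon q)$. In the momentum kernel of $G_0O_fG_0$, set the momentum transfer to zero everywhere except in $\hat f$. By the resolvent identity and Eqs. (A1) and (B1), the change is at most $C\varepsilon\gamma/Y$ times a rapidly decaying function of the transfer. Hence

$$\|fK\|_{\rm HS}\le C\varepsilon\beta^{1/2},\qquad \|G_0O_fG_0-fK\|_{\rm HS}\le C\varepsilon\gamma\beta^{1/2}. \tag{B2}$$

Write $V=V_\phi$ and $V'=V_{\phi'}$. Translation covariance and the resolvent identity give

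$$\int f\,[O]'\,dy=\frac\varepsilon2\Big\langle\mathrm{Tr}\big[G_0O_fG_0\,(1-VG)\,V'\,(1-GV)\big]\Big\rangle. \tag{B3}$$

For $|\omega|<1$ we take $G_0$ at $z+2i$ and replace $V$ by $V+2i$.

The term without $G$ is off-diagonal in $\tau$ and has zero trace. By Eqs. (A3) and (B2), the other terms are $O(\varepsilon\beta)$. So the ranges $|\omega|<1$ and $|\omega|>1/\varepsilon$ contribute $O(\varepsilon^2)$ to Eq. (B3).

In the remaining range we simplify the trace in four steps.

1. Drop the term with two factors $G$, and replace $G$ by $G_0$. This costs $O(\varepsilon\omega^{-2})$.
2. Replace $\phi$ by $\phi_*$. This costs $O(\varepsilon^{17/16}\beta)$.
3. Replace $G_0O_fG_0$ by $fK$, and set $v=\mathrm{Re}\,z=0$. This costs $O(\varepsilon\omega^{-2})$.
4. Commute the components of $\phi_*$ and $\phi_*'$ through $G_0$. This costs $O(\varepsilon\omega^{-2})$, since $\|[G_0,\chi]\|_{\rm HS}\le C\gamma\beta^{1/2}\|\chi'\|$ for a scalar function $\chi$.

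Each error contributes $O(\varepsilon^2)$ to Eq. (B3). Because $G_0$ is diagonal in $\tau$, the trace becomes

$$\frac{\varepsilon}{2s^2}\,\partial_\alpha I\big|_{\alpha=0}\int f\,(|\phi_*|^2)'\,dy,\qquad I=\int\frac{dq}{2\pi}\,\mathrm{tr}\,(G_0\tau_1)^2,$$

where $I$ is evaluated with $H_0$ replaced by $H_0+\alpha O$. To first order in $\alpha$, this replacement dilates $k$ by $1+\alpha$ and shifts $\mu$ by $\alpha k_Fv_F$.

Put $\mathcal N=s^2/v_F$. The residues near $\pm k_F$ give $I=-2\mathcal N/|\omega|+O(\varepsilon)$. At each such pole the other vanishing denominator is exactly $-2i\omega$. The remainder is therefore smooth in $\mu$ and in the dilation, with derivatives $O(\varepsilon)$.

Finally, $\partial_\alpha\mathcal N=-\mathcal N(1+k_Fv_FD)$. Integrating over $\omega$ gives

$$\int f\,[O]'\,dy=\frac{\mathcal N}{\pi}\ln\frac1\varepsilon\;(1+k_Fv_FD)\,\Delta_0^2\int f\,(|\phi_*|^2)'\,dy+O(\varepsilon^2).$$

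By Eq. (5), $(\mathcal N/\pi)\ln(1/\varepsilon)=2/g+O(1)$.

A function $f$ with polynomially bounded derivatives can be written as $e^{\eta y}f_++e^{-\eta y}f_-$, with $f_\pm$ Schwartz. Moving the exponential onto $\phi'\in L^2_\eta$ shifts one momentum by $\pm i\eta$, which leaves all the bounds unchanged. Taking $f$ to be a primitive of the test function and integrating by parts proves Eq. (20). ∎

## References

[1] X.-J. Liu, Phys. Rev. A **91**, 023610 (2015).

[2] Y. Xu, L. Mao, B. Wu, and C. Zhang, Phys. Rev. Lett. **113**, 130404 (2014).

[3] P. Zou, J. Brand, X.-J. Liu, and H. Hu, Phys. Rev. Lett. **117**, 225302 (2016); arXiv:1509.01803.

[4] A. Muñoz Mateo and X. Yu, Phys. Rev. A **105**, L021301 (2022).

[5] L.-L. Wang, W. Shao, and J. Li, arXiv:2312.15878.

[6] S.-S. Shei, Phys. Rev. D **14**, 535 (1976).

[7] D. A. Takahashi and M. Nitta, Phys. Rev. Lett. **110**, 131601 (2013).

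[8] G. V. Dunne and M. Thies, Phys. Rev. Lett. **111**, 121602 (2013).

[9] D. A. Takahashi, Phys. Rev. B **93**, 024512 (2016).

[10] M. García Arroyo and É. Séré, *Existence of kink solutions in a discrete model of the polyacetylene molecule*, preprint.

[11] D. Gontier, A. E. K. Kouande, and É. Séré, arXiv:2308.00145.

[12] S. Tewari and J. D. Sau, Phys. Rev. Lett. **109**, 150408 (2012).

[13] T. Ojanen, Phys. Rev. B **87**, 100506(R) (2013).

[14] D. Wang, Z. Huang, and C. Wu, arXiv:1401.3323.

[15] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[16] E. M. Stein, Trans. Amer. Math. Soc. **83**, 482 (1956).
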